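# Universal posets of size $2^{n/3+o(n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a poset with $2^{n/3+o(n)}$ elements that contains every $n$-element poset as an induced subposet. The best previous upper bound was $2^{n/2+o(n)}$, and the counting lower bound is $2^{n/4-o(n)}$. For posets of height at most three we attain the lower bound.

## 1. Introduction

A poset is *universal* for a family of posets if it contains every member as an induced subposet. Let $u(n)$ be the least size of a universal poset for all $n$-element posets. Hamkins [7] asked for the growth of $u(n)$, and Bonamy, Esperet, Groenland and Scott [4] raised the problem again.

There are at least $2^{\lfloor n^2/4\rfloor}$ posets of height at most two on $\{1,\dots,n\}$, and each is determined by its embedding into a universal poset. Hence $u(n)\ge 2^{n/4-o(n)}$. The previously known upper bounds are:

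- $2^n$, from the Boolean lattice;
- $2^{2n/3+O(\sqrt n)}$, by Bastide, Groenland and Nenadov [3];
- $2^{n/2+o(n)}$, by Balogh, Garcia and Sales [2].

If one only wants to decide comparability from labels, then $n/3+o(n)$ bits suffice [6], and in fact $n/4+o(n)$ bits do [4]. Those schemes do not give universal posets, because the decoded relation need not be transitive on the set of all labels.

**Theorem 1.** $u(n)\le 2^{n/3+o(n)}$.

In particular, there is a comparability graph on $2^{n/3+o(n)}$ vertices containing every $n$-vertex comparability graph as an induced subgraph. This improves the bound for the second problem posed in [3].

**Theorem 2.** The least size of a universal poset for the $n$-element posets of height at most three is $2^{n/4+o(n)}$.

Almost all posets have height three [8]. Theorem 2 covers every poset of height at most three, with no typicality assumption. We do not reach the exponent $1/4$ for all posets, and that question remains open.

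**The method.** The exponent $1/2$ is what one gets by listing the elements and letting each record its relations to the earlier ones: in a random two-layer poset, the last element must record $n/2$ bits. For graphs, one halves this cost by sharing the pairs evenly between their endpoints, as Moon [9] did. For posets, unrestricted sharing destroys transitivity (see Section 7). We use three observations to get around this.

1. Labels generate a universal poset whenever every possible chain contains one element about which all its members have information (Section 3).
2. After a *rotation* of the poset, a largest neighbourhood in the graph of unpredictable pairs lies essentially at the top (Sections 2 and 4).
3. This top layer can safely share its pairs with one antichain. We take a maximum antichain among the relevant elements and compress along its Dilworth chain partition. On every chain, sharing and compression together save enough (Section 5).

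Compression along chains comes from [3]. The triangle-free reduced graph obtained from the regularity lemma appears in [4] and [2], and a small exceptional set recorded by every element is used in [2]. Rotations of posets were introduced by Pach, Pinsker, Pongrácz and Szabó [10]; we prove what we need about them.

Logarithms are in base 2. We write $\mathrm H$ for the binary entropy function. For $\varepsilon\le1/2$, an $n$-element set has at most $2^{\mathrm H(\varepsilon)n}$ subsets of size at most $\varepsilon n$.

## 2. Rotations

For a poset $P$ on a set $V$, let $\sigma_P(x,y)$ be $1$ if $x<y$, $-1$ if $x>y$, and $0$ otherwise. An antisymmetric function $\sigma:V^2\to\{-1,0,1\}$ comes from a poset if and only if
$$|\sigma(x,y)+\sigma(y,z)+\sigma(z,x)|\le 1\qquad\text{for all }x,y,z\in V. \tag{1}$$
Indeed, by antisymmetry, (1) says exactly that whenever two of the three terms equal $1$, the third equals $-1$. This is transitivity.

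Call $h:V\to\{-1,0,1\}$ *admissible* for $P$ if the function
$$\sigma_P(x,y)-h(x)+h(y)$$
takes values in $\{-1,0,1\}$. This function is antisymmetric and satisfies (1), since the $h$-terms cancel. It therefore defines a poset $P^h$, which we call a *rotation* of $P$.

**Lemma 3.** If every poset in a family has a rotation that embeds in $U$, then the family has a universal poset of size $3|U|$.

*Proof.* On $U\times\{-1,0,1\}$ put
$$\tau\big((v,i),(w,j)\big)=\sigma_U(v,w)+i-j,$$
and declare $p<q$ when $\tau(p,q)\ge1$. This relation is irreflexive. It is transitive because (1) gives $\tau(p,r)\ge\tau(p,q)+\tau(q,r)-1$.

If $\varphi$ embeds $P^h$ in $U$, then
$$\tau\big((\varphi(x),h(x)),(\varphi(y),h(y))\big)=\sigma_P(x,y).$$
So $x\mapsto(\varphi(x),h(x))$ embeds $P$. ∎

## 3. When labels generate a universal poset

Let $\mathcal F$ be a family of posets on one finite set $V$. An *$\mathcal F$-walk* is a sequence $x_0,\dots,x_m$ such that, for each $i\ge 1$, we have $x_{i-1}<x_i$ in some member of $\mathcal F$. The member may depend on $i$.

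For each $x\in V$, fix a set $K(x)\subseteq V$ containing $x$. The *label* of $x$ in $P\in\mathcal F$ is
$$\ell_P(x)=\Big(x,\ \big(\sigma_P(x,z)\big)_{z\in K(x)}\Big).$$
A *witness* of a walk is an element $z$ of the walk such that $z\in K(x)$ for every element $x$ of the walk.

**Lemma 4.** If every $\mathcal F$-walk has a witness, then $\mathcal F$ has a universal poset whose size is at most the number of distinct labels.

*Proof.* Draw an arc from $\ell_P(x)$ to $\ell_P(y)$ whenever $P\in\mathcal F$ and $x<_Py$. Reachability is a preorder $\preceq$ on the labels. We claim that, for every $P\in\mathcal F$,
$$\ell_P(x)\preceq\ell_P(y)\iff x\le_Py. \tag{2}$$
Given (2), the poset obtained by identifying mutually reachable labels contains every $P\in\mathcal F$.

The implication from right to left is clear. For the converse, take a sequence of arcs
$$\ell_P(x)=\lambda_0\to\lambda_1\to\dots\to\lambda_m=\ell_P(y).$$
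Let $x_i$ be the first coordinate of $\lambda_i$, and let $P_i\in\mathcal F$ give the arc $\lambda_{i-1}\to\lambda_i$. The walk $x_0,\dots,x_m$ has a witness $z=x_j$. Thus each $\lambda_i$ records whether $x_i\le z$ and whether $z\le x_i$. The label $\lambda_j$ records that both hold.

If $\lambda_i$ records $x_i\le z$, then $x_{i-1}<x_i\le z$ in $P_i$, so $\lambda_{i-1}$ records $x_{i-1}\le z$. Descending from $i=j$, we find that $\lambda_0$ records $x\le z$. Symmetrically, $\lambda_m$ records $z\le y$. Both are labels in $P$, so $x\le_Pz\le_Py$. ∎

## 4. A structure lemma

For a graph $G$, we write $N(x)$ and $d(x)$ for the neighbourhood and degree of $x$.

**Lemma 5.** For every $\varepsilon\in(0,1/2)$ there is an integer $k$ with the following property. For every poset $P$ on a set $V$ of size $n\ge k$, there exist

- a partition of $V$ into at most $k$ *classes*,
- a graph $G$ on $V$ and sets $E,Y\subseteq V$,
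- lists $\Lambda(x,z)\subseteq\{-1,0,1\}$ for $x,z\in V$, and
- an admissible function $h$,

such that:

**(a)** $h(x)$ and $\Lambda(x,z)$ depend only on the classes of their arguments. The list $\Lambda(x,z)$ has two elements if $xz$ is an edge of $G$, and one element otherwise.

**(b)** $G$ is triangle-free, and $Y$ is the neighbourhood of a vertex of maximum degree.

**(c)** $|E|\le\varepsilon n$, and each $x\notin E$ satisfies $\sigma_P(x,z)\in\Lambda(x,z)$ for all but at most $\varepsilon n$ elements $z$.

**(d)** In $P^h$, each element of $Y\setminus E$ lies below at most $\varepsilon n$ elements.

*Proof.* Write $\sigma=\sigma_P$, and set $\delta=\varepsilon^2/4$ and $\gamma=\delta/12$. Let $d_t(A,B)$ be the proportion of pairs in $A\times B$ on which $\sigma$ equals $t$. Call a pair of disjoint sets $(A,B)$ *regular* if
$$|d_t(A',B')-d_t(A,B)|\le\gamma$$
for every $t$ and all $A'\subseteq A$, $B'\subseteq B$ with $|A'|\ge\gamma|A|$ and $|B'|\ge\gamma|B|$.

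We use Szemerédi's regularity lemma in its directed form [1]. It gives a constant $m_0=m_0(\gamma)$ such that, for $n\ge m_0$, there is a partition $V=V_1\cup\dots\cup V_m$ with $1/\gamma\le m\le m_0$, part sizes differing by at most one, and at most $\gamma m^2$ irregular unordered pairs of parts.

Call a value $t$ *present* in a regular pair $(V_i,V_j)$ if $d_t(V_i,V_j)\ge\delta$. The definition of regularity gives:

> $(*)$ If $t$ is present in $(V_i,V_j)$ and $B\subseteq V_j$ has $|B|\ge\gamma|V_j|$, then all but at most $\gamma|V_i|$ elements $x\in V_i$ satisfy $\sigma(x,z)=t$ for at least $\delta|B|/2$ elements $z\in B$.

*The lists and the graph.* In a regular pair, at least one value is present. The values $1$ and $-1$ are not both present. To see this, fix a linear extension of $P$, and suppose by symmetry that the median of $V_i$ precedes the median of $V_j$. Then a set $A$ containing at least half of $V_i$ entirely precedes a set $B$ containing at least half of $V_j$. So $d_{-1}(A,B)=0$, and $d_{-1}(V_i,V_j)\le\gamma<\delta$.

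For $x\in V_i$ and $z\in V_j$, let $\Lambda(x,z)$ be the set of present values if $i\ne j$ and $(V_i,V_j)$ is regular. Otherwise let $\Lambda(x,z)=\{0\}$. Join $x$ and $z$ in $G$ when $|\Lambda(x,z)|=2$. The number of ordered pairs with $\sigma(x,z)\notin\Lambda(x,z)$ is at most
$$2\delta n^2+(2\gamma m^2+m)(2n/m)^2\le3\delta n^2. \tag{3}$$

*The graph is triangle-free.* Suppose that $V_i,V_j,V_l$ are pairwise joined. Let $r,s,t$ be any values present in $(V_i,V_j)$, $(V_j,V_l)$, $(V_l,V_i)$ respectively. By $(*)$, there is $x\in V_i$ for which
$$A=\{y\in V_j:\sigma(x,y)=r\}\quad\text{and}\quad B=\{z\in V_l:\sigma(z,x)=t\}$$
each contain at least a $\delta/2$ fraction of their part. Regularity gives $d_s(A,B)>0$, so $|r+s+t|\le1$ by (1). But each of $r,s,t$ has two choices, so the largest and smallest possible sums differ by at least $3$. This is a contradiction.

*The rotation.* Let $Q$ be a part whose vertices have maximum degree in $G$, and let $Y$ be their common neighbourhood. For $x\in V$, let $h(x)$ be the largest value in $\{-1,0,1\}$ for which the set
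$$Q_x=\{q\in Q:\sigma(x,q)\ge h(x)\}$$
has at least $\delta|Q|/2$ elements. By (1), for all $x,z\in V$,
$$\sigma(x,q)\ge\sigma(x,z)+h(z)-1\qquad\text{for every }q\in Q_z. \tag{4}$$
Since $|Q_z|\ge\delta|Q|/2$, it follows that $h(x)\ge\sigma(x,z)+h(z)-1$. That is, $\sigma(x,z)-h(x)+h(z)\le1$. Exchanging $x$ and $z$ gives the lower bound $-1$, so $h$ is admissible. Moreover, (4) shows that
$$x<z\text{ in }P^h\quad\Longrightarrow\quad\sigma(x,q)\ge h(x)\text{ for every }q\in Q_z. \tag{5}$$

Fix $z\in V$ and a part $V_i\subseteq Y$. Let $r<s$ be the two values present in $(V_i,Q)$. By $(*)$, all but at most $\gamma|V_i|$ elements $x\in V_i$ have $h(x)\ge s$. Again by $(*)$, all but at most $\gamma|V_i|$ have $\sigma(x,q)=r$ for some $q\in Q_z$. By (5), an element with both properties is not below $z$ in $P^h$. Summing over $V_i$ and $z$ gives
$$\big|\{(x,z)\in Y\times V:x<z\text{ in }P^h\}\big|\le2\gamma n^2\le\delta n^2. \tag{6}$$

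Let $E$ consist of the elements that are the first coordinate of more than $\varepsilon n$ of the pairs counted in (3) or (6). Then $|E|\le4\delta n/\varepsilon=\varepsilon n$, and (c) and (d) hold. Finally, obtain the classes by splitting each $V_i$ according to the value of $h$, and take $k=3m_0$. ∎

## 5. Proof of Theorem 1

Fix $\varepsilon\in(0,1/2)$. Take $k$ from Lemma 5, choose a positive integer $L$ with $\log(L+1)\le\varepsilon L$, and let $n$ be large. Apply Lemma 5 to each $n$-element poset $P$, and put $R=P^h$. By Lemma 3, it suffices to construct a small universal poset for these posets $R$. Throughout this section, order refers to $R$, while neighbourhoods and degrees refer to $G$.

### 5.1. An antichain, chains and ranks

Let $\Delta=|Y|$ be the maximum degree of $G$, and let $X=V\setminus Y$. Thus
$$|X|+\Delta=n. \tag{7}$$
The set $Y$ is an independent union of classes, so $N(b)\subseteq X$ for all $b\in Y$. Put $Y'=Y\setminus E$, and call $b\in Y'$ *heavy* if $d(b)>n/3$. Define
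$$X^*=\bigcup_{b\text{ heavy}}N(b)\setminus E.$$

Let $W$ be a maximum antichain of $R[X^*]$. By Dilworth's theorem [5], $X^*$ has a partition $\mathcal C$ into $|W|$ chains. Each $C\in\mathcal C$ contains exactly one element $a_C$ of $W$. Let $Z$ be the set of elements of $V$ strictly above some element of $W$. It is upward closed and disjoint from $W$.

Cut each chain of $\mathcal C$ into *pieces* of size $L$ and at most one shorter piece. Make each element outside $X^*$ a piece by itself. List the elements of each piece in increasing order.

Every nonempty triangle-free graph has a vertex adjacent to at most half of its vertices, since the ends of an edge have disjoint neighbourhoods. Vertices in one class have the same neighbours. We can therefore delete the classes in $X$ one at a time so that each deleted vertex has at most $|X|/2$ neighbours in what remains of $X$. Number these classes $1,2,\dots$ in reverse order of deletion. Define the *rank*
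$$\rho(x)=\begin{cases}0&\text{if }x\in E,\\ \text{the number of the class of }x&\text{if }x\in X\setminus(E\cup W),\\ k+1&\text{if }x\in W\cup Y'.\end{cases}$$

### 5.2. Frames

The *frame* of $R$ consists of the classes, the graph $G$, the lists $\Lambda$, the functions $h$ and $\rho$, the sets $E,Y,W,Z$, and the ordered pieces.

Up to isomorphism there are only $n^{O_\varepsilon(1)}$ frames. Indeed, colour each element by its class, its values of $h$ and $\rho$, and its membership in $E,Y,W,Z$. The number of colours is bounded in terms of $\varepsilon$. A frame is determined up to isomorphism by the bounded table of lists between classes, together with the number of pieces having each colour sequence of length at most $L$.

Rename the elements of the posets so that isomorphic frames become identical. Fix one frame, and let $\mathcal F$ be the family of posets $R$ with this frame. We construct a universal poset for $\mathcal F$, and at the end take the disjoint union over all frames.

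### 5.3. The labels

Choose $\chi:W\cup Y'\to\{0,1\}$ uniformly at random. The same $\chi$ is used for all members of $\mathcal F$. Define
$$K(x)=\begin{cases}\{z:\rho(z)\le\rho(x)\}&\text{if }x\notin W\cup Y',\\ V\setminus\{b\in Y':\chi(b)\ne\chi(x)\}&\text{if }x\in W,\\ V\setminus\{a\in W:\chi(a)=\chi(x)\}&\text{if }x\in Y'.\end{cases}$$
Thus each pair in $W\times Y'$ is recorded by exactly one of its two elements.

**Claim 1.** For every choice of $\chi$, every $\mathcal F$-walk has a witness.

*Proof.* If the walk has an element outside $W\cup Y'$, then an element of minimum rank is a witness. Suppose the walk lies in $W\cup Y'$. If it avoids $W$, any of its elements is a witness.

In every member of $\mathcal F$, a step upward from $W$ enters $Z$, and no upward step leaves $Z$. Since $Z\cap W=\varnothing$, a walk that meets $W$ contains exactly one element $a\in W$. If the walk contains some $b\in Y'$ with $\chi(b)=\chi(a)$, then $b$ is a witness. Otherwise $a$ is a witness. ∎

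### 5.4. Counting the labels

An element $x\in E$ has $K(x)=E$, so it has at most $3^{\varepsilon n}$ labels. For $x\notin E$, put $M(x)=(K(x)\cap N(x))\setminus E$ and define its *cost* by
$$c(x)=\begin{cases}|M(x)|&\text{if }x\in X\setminus E,\\[2pt] \displaystyle\sum_{\text{pieces }T}\log\big(1+|T\cap M(x)|\big)&\text{if }x\in Y'.\end{cases}$$
The cost depends only on the frame and on $\chi$.

**Claim 2.** As $R$ ranges over $\mathcal F$, an element $x\notin E$ has at most $9^{\varepsilon n}\,2^{2\mathrm H(\varepsilon)n}\,2^{c(x)}$ labels.

*Proof.* First specify $\sigma_R(x,z)$ for all $z\in E$, in at most $3^{\varepsilon n}$ ways. Next specify the elements $z$ for which $\sigma_R(x,z)$ is outside the shifted list $\Lambda(x,z)-h(x)+h(z)$, together with the values at those elements. By Lemma 5(c), there are at most $2^{\mathrm H(\varepsilon)n}3^{\varepsilon n}$ possibilities.

The label is now determined outside $M(x)$, and each entry in $M(x)$ has at most two possible values. This proves the claim for $x\in X\setminus E$.

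For $x\in Y'$, also specify the set of elements above $x$. By Lemma 5(d), there are at most $2^{\mathrm H(\varepsilon)n}$ possibilities. It remains to say which elements of $M(x)$ are below $x$. Within a piece $T$, they form an initial segment of $T\cap M(x)$, for which there are $1+|T\cap M(x)|$ possibilities. ∎

**Claim 3.** Every $x\notin E$ satisfies $\mathbb E\,c(x)\le n/3+\varepsilon n$.

*Proof.* Since the expectation depends only on the frame, we may use the chain partition $\mathcal C$ of any one member of $\mathcal F$.

*Elements of $X\setminus(E\cup W)$.* By the choice of ranks and (7),
$$c(x)\le\min\{\Delta,|X|/2\}\le\frac{\Delta+|X|}{3}=\frac n3.$$

*Elements $a\in W$.* Since $a\in X^*$, it has a heavy neighbour $b$. The sets $N(a)\cap X$ and $N(b)$ are disjoint subsets of $X$, because $G$ is triangle-free. Hence $t:=|N(a)\cap X|$ satisfies $t\le|X|-d(b)$. Each neighbour of $a$ in $Y'$ belongs to $K(a)$ with probability $1/2$. Therefore
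$$\mathbb E\,c(a)\le t+\frac{d(a)-t}{2}\le\frac{\Delta+|X|-d(b)}2=\frac{n-d(b)}2<\frac n3.$$

*Elements $b\in Y'$ that are not heavy.* Since $\log(1+m)\le m$ for integers $m\ge0$, we have $c(b)\le d(b)\le n/3$.

*Heavy elements $b\in Y'$.* Here $M(b)\subseteq X^*$. There are at most $n/L$ pieces of size $L$, and together they contribute at most $(n/L)\log(L+1)\le\varepsilon n$ to $c(b)$. Each chain has at most one other piece. Hence
$$c(b)\le\varepsilon n+\sum_{C\in\mathcal C}\log\big(1+|C\cap M(b)|\big). \tag{8}$$
We show that every $C\in\mathcal C$ satisfies
$$\mathbb E\log\big(1+|C\cap M(b)|\big)\le\frac{|C\cap N(b)|+|C|}{3}. \tag{9}$$
Write $m=|C\cap N(b)|$.

- Suppose $a_C\in N(b)$. Then $m\ge1$, and $|C\cap M(b)|$ equals $m$ or $m-1$, each with probability $1/2$. The left side of (9) is $\frac12\log(m(m+1))$. We have $m(m+1)\le2^{4m/3}$: this holds for $m=1$, holds for $m=2$ since $6^3<2^8$, and follows for larger $m$ because $(m+2)/m\le2$ when $m\ge2$. So the left side is at most $2m/3\le(m+|C|)/3$.

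- Suppose $a_C\notin N(b)$. Then $|C|\ge m+1$, and the left side of (9) is $\log(m+1)$. We have $m+1\le2^{(2m+1)/3}$: this holds for $m=0,1$, and follows for larger $m$ because $(m+2)/(m+1)\le3/2<2^{2/3}$ when $m\ge1$. So the left side is at most $(2m+1)/3\le(m+|C|)/3$.

Summing (9) over $\mathcal C$, and using (7) and (8), gives
$$\mathbb E\,c(b)\le\varepsilon n+\frac{d(b)+|X|}{3}\le\varepsilon n+\frac n3.\qquad∎$$

### 5.5. Completing the proof

Fix $x\notin E$, and condition on $\chi(x)$ if it is defined. This does not change $\mathbb E\,c(x)$. Each piece contains at most one element of $W$, so $c(x)$ is now a sum of at most $n$ independent variables, each lying in an interval of length at most $1$. Hoeffding's inequality and Claim 3 give
$$\Pr\big(c(x)>n/3+2\varepsilon n\big)\le e^{-2\varepsilon^2n}.$$
For large $n$, we can therefore fix $\chi$ so that $c(x)\le n/3+2\varepsilon n$ for all $x\notin E$.

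By Claim 1 and Lemma 4, $\mathcal F$ has a universal poset no larger than its set of labels, and Claim 2 bounds the number of labels. Taking the disjoint union over all frames and applying Lemma 3, we obtain
$$u(n)\le n^{O_\varepsilon(1)}\cdot9^{\varepsilon n}\cdot2^{2\mathrm H(\varepsilon)n}\cdot2^{n/3+2\varepsilon n}.$$
Since $\varepsilon$ can be arbitrarily small, Theorem 1 follows. ∎

## 6. Proof of Theorem 2

The lower bound in the introduction uses only posets of height at most two, so it applies here.

For the upper bound, fix $\varepsilon\in(0,1/2)$ and apply Lemma 5 to each poset $P$ of height at most three. This time we do not rotate. The *level* of $x$ is the size of a longest chain with top element $x$. Let the frame consist of the classes, $G$, $\Lambda$, $E$ and the levels. As before, there are $n^{O_\varepsilon(1)}$ frames up to isomorphism, so it suffices to treat the family $\mathcal F$ of posets with one fixed frame.

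Orient each edge $xz$ of $G$ independently, from $x$ to $z$ with probability $d(z)/(d(x)+d(z))$. Triangle-freeness gives $d(z)\le n-d(x)$, so this probability is at most $(n-d(x))/n$. The expected outdegree of $x$ is thus at most
$$\frac{d(x)(n-d(x))}{n}\le\frac n4.$$
By Hoeffding's inequality, for large $n$ we can fix an orientation in which all outdegrees are at most $n/4+\varepsilon n$.

For $x\in E$, let $K(x)=E$. For $x\notin E$, let $K(x)$ consist of $E$, the non-neighbours of $x$ (including $x$), and the out-neighbours of $x$. The first paragraph of the proof of Claim 2, with unshifted lists, shows that each element has at most
$$9^{\varepsilon n}\,2^{\mathrm H(\varepsilon)n}\,2^{n/4+\varepsilon n}$$
labels.

It remains to find witnesses. Levels increase strictly along an $\mathcal F$-walk, so a walk has at most three elements. If one of them lies in $E$, it is a witness. Otherwise, the elements of the walk induce a forest in $G$, because $G$ is triangle-free. Some element $z$ then has no out-neighbour on the walk. For every $x$ on the walk, $z$ is a non-neighbour or an out-neighbour of $x$, so $z$ is a witness.

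Apply Lemma 4, take the disjoint union over all frames, and let $\varepsilon\to0$. ∎

## 7. The obstruction at height four

The proof of Theorem 2 does not extend as it stands to height four. Consider elements $a_1,a_2,b_1,b_2$ whose labels record only the following, where $\parallel$ denotes incomparability.

| Element | Recorded relations |
|---|---|
| $a_1$ | $a_1<a_2$ and $a_1\parallel b_2$ |
| $a_2$ | $a_1<a_2$ and $a_2<b_1$ |
| $b_1$ | $b_1<b_2$ and $a_1<b_1$ |
| $b_2$ | $b_1<b_2$ and $a_2\parallel b_2$ |

Every pair is recorded by at least one of its elements. Each two consecutive labels in the table occur together in some poset, so the four labels must form a chain. But the first and last labels occur together in the disjoint union of the chains $a_1<a_2$ and $b_1<b_2$, so they must be incomparable.

Theorem 1 avoids this configuration by sharing pairs only with an antichain. Our results leave
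$$\frac14\le\liminf_{n\to\infty}\frac{\log u(n)}n\le\limsup_{n\to\infty}\frac{\log u(n)}n\le\frac13.$$
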